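\documentclass[smallextended]{svjour3}
\usepackage{amsmath,amssymb}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{The exact rate of mixing of open systems with particle-disk interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study finitely many particles that exchange energy with a rotating disk and are re-emitted by heat reservoirs at arbitrary temperatures. For this system only lower bounds on the time of relaxation to the non-equilibrium steady state were known. We prove that the total variation distance to the steady state is of order exactly $t^{-2}$ for every initial state. Outside an explicit null set of initial states it is asymptotic to $Kt^{-2}$, with a single constant $K>0$. The mixing coefficient has the same asymptotics. We also characterize the initial distributions that converge at rate $t^{-\gamma}$, for each $\gamma\le2$. The results hold in any strictly convex $C^1$ vessel with a piecewise continuous temperature profile.
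\end{abstract}

\section{Introduction}

Particles that interact through rotating disks give some of the simplest mechanical models of heat conduction \cite{RKN,LLM,EY,LinY}. When the reservoirs have different temperatures, the steady state is not explicit, and its existence and the speed at which it is approached both require proof. The obstacle to fast relaxation is that a particle occasionally acquires a very low speed. Nothing can act on it until its flight is over.

Following work on non-interacting particles \cite{KY,Y1}, Yarmola \cite{Y2} treated $k$ particles and one disk in a circular vessel with two reservoirs. The main theorem of \cite{Y2} states that there is a unique steady state, that it attracts all initial distributions, and that the convergence is not exponential: for a class of initial distributions the distance at time $t$ is at least $ct^{-2}$. To our knowledge, no upper bound on this distance has been published.

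Upper bounds are known for simpler relatives of the model. Li and Young \cite{LiY} replaced the flights by exponential clocks in a closed system with one disk, and obtained convergence to the explicit equilibrium at rate $t^{-2+\varepsilon}$. Li \cite{Li} obtained polynomial rates for a stochastic energy exchange chain out of equilibrium. For a collisionless gas with thermal walls, whose particles are independent, see \cite{AG,KLT,BF}.

In this paper we determine the rate for the mechanical system itself, including the leading constant. The number of particles and the temperatures are arbitrary, and the vessel need not be circular. To leading order, the distance to the steady state equals the steady state probability that some particle has no collision for time $t$. We show that this probability is asymptotic to $Kt^{-2}$.

The difficulty comes from the interaction. A particle leaves the disk with its own normal speed and with the tangential velocity of the previous visitor. The normal speed is below $\epsilon$ with probability of order $\epsilon^2$, and this alone would lead to the rate $t^{-1}$. One more factor $\epsilon$ must come from the tangential velocity. However, the identity of the previous visitor depends on all the velocities involved. We deal with this by following each tangential velocity from its creation at a reservoir until it is carried away from the disk, and by bounding the length of this period independently of the other particles.

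Section \ref{sect: settings} describes the model and states the theorem. In section \ref{sect: existence} we construct regeneration times, bound their tails, and deduce existence and upper bounds. Regeneration and the decoupling of particles along paths that avoid the disk are used in \cite{Y2}; we give independent proofs of everything we need. We also use Nummelin's splitting \cite{Num}, the Wiener lemma approach to renewal sequences \cite{Rog,Sar,Gou}, and a reduction to one long flight in the spirit of \cite{CZ}. In section \ref{sect: exact} we identify the leading term.

\section{Settings} \label{sect: settings}

Let $\Gamma\subset\mathbb R^2$ be a bounded, strictly convex domain with $C^1$ boundary that contains the closed unit disk $D$. The disk rotates freely about the origin, with angle $\theta\in S^1$ and angular velocity $\omega$. We allow either no walls, or finitely many (at least two) radial walls joining $\partial D$ to $\partial\Gamma$. The endpoints of the walls are called \emph{corners}. The walls divide $\Gamma\setminus D$ into compartments. There are $k\ge1$ particles, with positions $x_i$ and velocities $v_i$. The compartment of each particle is fixed as part of the model.

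Particles move freely and are reflected specularly by the walls. At $\partial D$, the normal and tangential components of the velocity change according to
$$v_\perp'=-v_\perp,\qquad v_t'=\omega,\qquad \omega'=v_t .$$
The boundary $\partial\Gamma$ is a heat reservoir. Its inverse temperature $\beta>0$ is a continuous function on each closed arc that bounds a compartment. A particle that reaches $x\in\partial\Gamma$ is at once \emph{emitted} from $x$ with a new velocity, drawn from
\begin{equation}\label{eq: emission}
\frac{2\beta(x)^{3/2}}{\sqrt\pi}\,(v\cdot n_x)_+\,e^{-\beta(x)|v|^2}\,dv ,
\end{equation}
where $n_x$ is the inward normal. Up to the unit of length, the model of \cite{Y2} is the case of a circle concentric with $D$, two vertical walls, and $\beta$ constant on each side.

A tangential contact with $D$ is not a collision. At a corner the wall acts first. Simultaneous events are executed in the order of the particle labels, and ``before'' and ``after'' refer to this order. The phase space $\Omega$ consists of all states $z=(\mathbf x,\mathbf v,\theta,\omega)$ with every $v_i\neq0$, with outgoing velocities recorded at collisions. We denote the Markov process by $\Phi_t$, its transition kernel by $\cP^t$, and its law with initial distribution $\lambda$ by $\PP_\lambda$. For a signed measure $\sigma$ we put $\|\sigma\|=\sup_A|\sigma(A)|$.

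A \emph{flight} is the motion of a particle between consecutive collisions with $\partial\Gamma\cup\partial D$. An \emph{excursion} is its motion between consecutive collisions with $\partial\Gamma$. The walls preserve $|x|$, $|v|$ and $x\cdot v$, so during a flight $|x|$ evolves as in free motion. Hence every flight has length at most $L:=2\max_{\partial\Gamma}|x|$. Moreover, an excursion consists either of one flight, or of a flight to the disk followed by a flight from it.

Let $r_i(z)$ be the remaining duration of the current flight of particle $i$, and put
$$r=\max_i r_i,\qquad B_t=\{z:r(z)>t\}.$$
Let $\zeta$ be the first time by which every particle has reached $\partial\Gamma$. The \emph{spins} of a state are $\omega$ and the tangential velocities with which the particles now heading for the disk will arrive there. Let $S_\epsilon$ be the set of states with a spin of modulus at most $\epsilon$. Thus $S_0$ is the Lebesgue null set on which the disk is at rest or some particle is about to hit it head-on.

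\begin{theorem}\label{thm: main}
The process $\Phi_t$ has a unique invariant probability measure $\mu$. It is absolutely continuous, and $\|\lambda\cP^t-\mu\|\to0$ for every initial distribution $\lambda$. The limit
$$K=\lim_{t\to\infty}t^2\mu(B_t)$$
exists and lies in $(0,\infty)$, and the following hold.
\begin{itemize}
\item[(a)] If $\lambda(S_0)=0$ and $\PP_\lambda(\zeta>t)=o(t^{-2})$, then
$$\lim_{t\to\infty}t^2\,\|\lambda\cP^t-\mu\|=K .$$
This applies to $\lambda=\delta_z$ for every $z\notin S_0$. For $z\in S_0$, the quantity $t^2\|\cP^t(z,\cdot)-\mu\|$ is bounded and its lower limit is at least $K$.
\item[(b)] Let $0<\gamma\le2$. Then $\|\lambda\cP^t-\mu\|=O(t^{-\gamma})$ if and only if $\PP_\lambda(\zeta>t)=O(t^{-\gamma})$.
\item[(c)] The rate of mixing is given by
$$\lim_{t\to\infty}t^2\sup_{A,B}\Big|\int_A\cP^t(z,B)\,\mu(dz)-\mu(A)\mu(B)\Big|=K .$$
\item[(d)] If $z,z'\notin S_0$, then $\|\cP^t(z,\cdot)-\cP^t(z',\cdot)\|=O(t^{-3})$.
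\end{itemize}
\end{theorem}

Part (b), with $\gamma=2$, covers Gibbs initial distributions at any temperature (Lemma \ref{lemma: regular}). For these, Prop.~\ref{prop: expansion} also gives the leading term of $\lambda\cP^t-\mu$ as a measure. Formulas for $K$ are in subsection \ref{subsect: K}.

\section{Existence and Mixing} \label{sect: existence}

We begin with estimates on single excursions in \ref{subsect: spins}. In \ref{subsect: regeneration} we define a regeneration time and prove existence, assuming a tail bound and a minorization condition. These two are proved in \ref{subsect: tail} and \ref{subsect: petite}. Upper bounds on the rate of convergence follow in \ref{subsect: mixing}.

The letters $C,c$ denote positive constants that depend only on the model, unless an initial distribution has been fixed. At an emission, ``given the past'' means given everything up to and including its time and place, but not the new velocity. We write $z^-$ for the state at that moment, with the emitted particle marked. We write $F$ for the duration of the first flight, $F'$ for the duration of the flight from the disk ($F'=0$ if there is none), and $X=F+F'$.

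\subsection{Emissions and spins} \label{subsect: spins}

A particle emitted at $x$ can reach the disk only if the ray $x+\mathbb R_+v$ crosses $D$. We parametrize such velocities by
$$b=x\wedge v\in\mathbb R,\qquad a=\sqrt{|v|^2-b^2}>0 .$$
If the particle reaches the disk, it arrives with normal speed $a$ and spin $\pm b$; each reflection by a wall changes the sign. Let $\varphi$ be the angle between $v$ and $n_x$, and let $p=b/|v|$. Then $|d\varphi|=dp/\sqrt{|x|^2-p^2}$ and $|v|^2d|v|\,dp=a\,da\,db$. So (\ref{eq: emission}) becomes
\begin{equation}\label{eq: w}
w(x,a,b)\,a\,da\,db,\qquad w=\frac{2\beta^{3/2}}{\sqrt\pi}\,\frac{\cos\varphi}{\sqrt{|x|^2-p^2}}\;e^{-\beta(a^2+b^2)} .
\end{equation}
The middle factor is bounded above and away from zero, because $\Gamma$ is convex and $D$ is at a positive distance from $\partial\Gamma$. The function $w$ is continuous for $a\ge0$, $(a,b)\ne0$. For small $p$ of at least one of the two signs, the particle reaches the disk without meeting a wall.

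Put $Y_i=L/|v_i|$ if particle $i$ is heading for $\partial\Gamma$. Put $Y_i=2L/a_i$ if it is heading for the disk, where $a_i$ is its normal speed on arrival. Let $Y=\max_iY_i$. Whatever the other particles do, particle $i$ reaches $\partial\Gamma$ within time $Y_i$, and $Y_i$ does not increase during an excursion. In particular $\zeta\le Y(\Phi_0)$.

Let $Y^e$ be the value of $Y_i$ just after an emission. By (\ref{eq: emission}) and (\ref{eq: w}), given the past,
\begin{equation}\label{eq: basic}
\begin{gathered}
\PP(F>u)\le Cu^{-3},\qquad \PP(Y^e>u)\le Cu^{-2},\\
\PP(\text{the particle heads for the disk and }F>1)\ge c .
\end{gathered}
\end{equation}
By the last bound, the number of emissions in a time interval of length one has a uniform geometric tail. Adding unit intervals, we obtain for stopping times $\tau\le\tau'$
\begin{equation}\label{eq: count}
\EE\big[\#\{\text{emissions in }(\tau,\tau']\}\,\big|\,\mathcal F_\tau\big]\le C\big(1+\EE[\tau'-\tau\,|\,\mathcal F_\tau]\big).
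\end{equation}

We will use the following elementary fact twice. For random variables $\xi_n\ge0$ and $q>0$,
\begin{equation}\label{eq: geometric}
\PP(\xi_n>u)\le Ce^{-cn}u^{-q}\ \ \forall n\ge1,\ u>0\quad\Longrightarrow\quad\PP\Big(\sum_n\xi_n>u\Big)\le C'u^{-q}.
\end{equation}
Indeed, if the sum exceeds $u$, then $\xi_n>u/(2n^2)$ for some $n$. Let $H$ be the time from the arrival of a particle at $\partial\Gamma$ to its next collision with the disk. By (\ref{eq: basic}) and (\ref{eq: geometric}), $\PP(H>u)\le Cu^{-3}$ given the past.

We say that a spin is \emph{born} when the particle that carries it is emitted. It passes to the disk when this particle arrives. It \emph{dies} at the following collision with the disk, when some particle takes it away. It is \emph{alive} from birth to death, both included, and $\Lambda$ denotes its lifetime. Events involving $\Lambda$ are understood to be empty if the emitted particle does not reach the disk.

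\begin{lemma}\label{lemma: spins}
The following bounds hold uniformly in $z\in\Omega$ and $\epsilon,u>0$.
\begin{itemize}
\item[(i)] At an emission, given the past, for every $b$,
$$\int_0^\infty\PP(\Lambda\ge u\,|\,a,b)\,w(x,a,b)\,a\,da\le C(1+u)^{-2}.$$
\item[(ii)] The $\PP_z$-probability that a spin of modulus at most $\epsilon$, born after time $0$, is alive at time $u$ is at most $C\epsilon$.
\item[(iii)] For every stopping time $\tau$,
$$\EE_z\,\#\{\text{emissions in }(0,\tau]\text{ with }z^-\in S_\epsilon\}\le C\big(\epsilon+\one_{S_\epsilon}(z)\big)(1+\EE_z\tau).$$
\item[(iv)] At an emission, given the past,
\begin{align*}
\PP(F'>u\,|\,a,b)&\le\one_{\{a\le L/u\}}\big(Cu^{-1}+\one_{S_{L/u}}(z^-)\big),\\
\PP(X>u)&\le Cu^{-3}+Cu^{-2}\,\one_{S_{2L/u}}(z^-).
\end{align*}
\end{itemize}
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{lemma: spins}.}
(i) At the latest, the spin dies when the particle that brought it hits the disk again. So $\Lambda\le2L/a+H$, and
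$$\PP(\Lambda\ge u\,|\,a,b)\le\one_{\{a\le4L/u\}}+C(1+u)^{-3}.$$
Integrate this against $w\,a\,da\le Cae^{-ca^2}da$.

(ii) By (i), an emission at time $s\le u$ creates such a spin with conditional probability at most $C\epsilon(1+u-s)^{-2}$. Sum over the emissions, using (\ref{eq: count}) on unit intervals.

(iii) By (\ref{eq: count}), the spins present at time $0$ contribute at most $C\one_{S_\epsilon}(z)(1+\EE_z\tau)$. Each emission in $(0,\tau]$ contributes the emissions that occur during the life of its spin, if that spin is small. By (\ref{eq: count}) and (i), their conditional expected number is at most $C\,\EE[1+\Lambda;|b|\le\epsilon]\le C\epsilon$. Apply (\ref{eq: count}) once more.

(iv) If $F'>u$, then $a$ and the modulus of the spin that the particle takes from the disk are both at most $L/u$. That spin is either present in $z^-$, or is born after the emission and is alive when the particle reaches the disk. Given $(a,b)$, the time of this arrival is deterministic. So (ii) and the Markov property give the first bound. The second follows from the first, (\ref{eq: w}) and (\ref{eq: basic}). $\square$

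\begin{lemma}\label{lemma: rough}
For all $z\in\Omega$ and $u,s>0$, we have $\PP_z(\zeta\le u,\ Y(\Phi_u)>s)\le C/s$.
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{lemma: rough}.}
We may assume $s\ge1$. On this event, some emission at a time $s'\in(0,u]$ has $Y^e>\max\{s,u-s'\}$. By (\ref{eq: basic}) and (\ref{eq: count}), the probability is at most $C\sum_{j\ge0}\max\{s,j\}^{-2}\le C/s$. $\square$

\subsection{Regeneration times and proof of existence} \label{subsect: regeneration}

Fix $M\ge1$ so large that the bound of Lemma \ref{lemma: rough} is at most $1/2$ for $s=M$. Let $\cC=\{Y\le M\}$ and $h=M+12$. The set $\cC$ is petite, in the following precise sense.

\begin{proposition}\label{prop: petite}
There are $\eta>0$ and an absolutely continuous probability measure $\nu$, concentrated on $\cC\setminus S_{1/2}$, such that $\cP^h(z,\cdot)\ge\eta\nu$ for all $z\in\cC$.
\end{proposition}

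We prove Prop.~\ref{prop: petite} in subsection \ref{subsect: petite}.

Whenever $\Phi_{(n-1)h}\in\cC$, we toss a coin at time $nh$, with probability of success
$$\eta\,\frac{d\nu}{d\cP^h(\Phi_{(n-1)h},\cdot)}(\Phi_{nh}).$$
We include the coins in the filtration. They do not affect the motion, so the estimates above remain valid. Let $T\in h\mathbb N$ be the time of the first success. From a state in $\cC$, the next toss succeeds with probability $\eta$. Given $T$, the state $\Phi_T$ has law $\nu$.

\begin{lemma}\label{lemma: tail}
The time $T$ is almost surely finite from every initial state. For each $\delta\in(0,1)$ there is $C_\delta$ such that, for all $z\in\Omega$ and $t\ge1$,
$$\PP_z\big(\zeta\le(1-\delta)t,\ T>t\big)\le C_\delta\big(t^{-3}+t^{-2}\one_{S_{C_\delta/t}}(z)\big)\,\EE_z[T\wedge t].$$
\end{lemma}

We prove Lemma \ref{lemma: tail} in subsection \ref{subsect: tail}.

\begin{corollary}\label{cor: tail}
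\begin{itemize}
\item[(i)] If $\PP_\lambda(\zeta>t)=O(t^{-\gamma})$ with $0<\gamma\le2$, then $\PP_\lambda(T>t)=O(t^{-\gamma})$.
\item[(ii)] If $\lambda=\nu$, or $\lambda=\delta_z$ with $z\notin S_0$, then $\PP_\lambda(T>t)=O(t^{-3})$.
\item[(iii)] If $\EE_\lambda T<\infty$ and $\lambda(S_0)=0$, then $\PP_\lambda(\zeta\le(1-\delta)t,\,T>t)=o(t^{-2})$ for each $\delta\in(0,1)$.
\end{itemize}
\end{corollary}

\noindent\textbf{Proof of Corollary \ref{cor: tail}.}
(i) Lemma \ref{lemma: tail} gives $\PP_\lambda(T>t)\le Ct^{-\gamma}+Ct^{-2}\EE_\lambda[T\wedge t]$. The bound $T\wedge t\le t$ settles the case $\gamma\le1$. For $\gamma>1$ it gives a tail $O(t^{-1})$. Substituting this gives a tail $O(t^{-\gamma}+t^{-2}\log t)$, so $\EE_\lambda T<\infty$. A last substitution gives the claim.

(ii) Here $\zeta$ is bounded, so $\EE_\lambda T<\infty$ by (i). The indicator in Lemma \ref{lemma: tail} vanishes for large $t$.

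(iii) By dominated convergence, $\int_{S_\epsilon}\EE_zT\,\lambda(dz)\to0$ as $\epsilon\to0$. $\square$

\medbreak

We now construct $\mu$. Start from $\nu$, and let $q_n=\PP_\nu(T>nh)=O(n^{-3})$. Let $u_n$ be the probability of a success at time $nh$, with $u_0=1$ and $u_{-1}=0$, and let $g_n=u_n-u_{n-1}$. Put $Q(\xi)=\sum q_n\xi^n$ and $G(\xi)=\sum g_n\xi^n$. Then $(1-\xi)Q(\xi)=1-\EE_\nu\xi^{T/h}$, and the renewal equation reads $G=1/Q$. Since $\PP_\nu(T=h)=\eta>0$ and $Q(1)>0$, the function $Q$ has no zero in the closed unit disk.

Wiener's lemma states that the reciprocal of an absolutely convergent power series with no zero in the closed unit disk is again absolutely convergent. So $\sum|g_n|<\infty$. The identity $G'=-Q'G^2$ gives
$$ng_n=-\sum_{j=1}^njq_j\,(g*g)_{n-j}.$$
A convolution of summable sequences that are $O(n^{-p})$ is $O(n^{-p})$. Since $nq_n=O(n^{-2})$, the bound $g_n=O(n^{-p})$ with $0\le p\le2$ improves itself to $g_n=O(n^{-p-1})$. Starting from $p=0$, we get $g_n=O(n^{-3})$.

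Let $\nu_j=\PP_\nu(\Phi_{jh}\in\cdot\,,\,T>jh)$, a measure of mass $q_j$. Decomposing at the last success gives $\nu\cP^{nh}=\sum_{j\le n}u_{n-j}\nu_j$. Therefore
\begin{equation}\label{eq: increments}
\|\nu\cP^{nh}-\nu\cP^{(n-1)h}\|\le\sum_{j\le n}|g_{n-j}|\,q_j\le Cn^{-3}.
\end{equation}
So $\nu\cP^{nh}$ converges to a probability measure $\mu=\mu\cP^h$, and $\|\nu\cP^{nh}-\mu\|\le Cn^{-2}$. For any $\lambda$, decomposing at the first success gives
\begin{equation}\label{eq: first}
\lambda\cP^{nh}=\PP_\lambda(\Phi_{nh}\in\cdot\,,\,T>nh)+\sum_{j\le n}\PP_\lambda(T=jh)\,\nu\cP^{(n-j)h}.
\end{equation}
Since $T<\infty$, this converges to $\mu$. Thus $\mu$ is the only $\cP^h$-invariant probability measure. Each $\mu\cP^t$ is also $\cP^h$-invariant, so $\mu\cP^t=\mu$.

The motion between emissions preserves Lebesgue measure, since a disk collision only reverses one velocity component and exchanges two others. An emission replaces a velocity by one that has a density. Hence the process, with any number of particles, preserves absolute continuity. So $\mu=\lim\nu\cP^{nh}$ is absolutely continuous. $\square$

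\subsection{Estimates for $T$: proof of Lemma \ref{lemma: tail}} \label{subsect: tail}

\textbf{A rough bound.} Let $\tau_0=0$ and $\tau_{n+1}=\tau_n+h\lceil Y(\Phi_{\tau_n})/h\rceil$. Every particle reaches $\partial\Gamma$ during $(\tau_n,\tau_{n+1}]$. By Lemma \ref{lemma: rough}, given $\mathcal F_{\tau_n}$, the variable $Y(\Phi_{\tau_{n+1}})$ exceeds $s$ with probability at most $C/s$.

In particular, $\Phi_{\tau_{n+1}}\in\cC$ with conditional probability at least $1/2$. In that case a success occurs at $\tau_{n+2}=\tau_{n+1}+h$ with probability $\eta$. Hence $\PP_z(T>\tau_n)\le Ce^{-cn}$, and for $n\ge1$,
$$\PP_z(T>\tau_n,\ \tau_{n+1}-\tau_n>s)\le\PP_z(T>\tau_{n-1})\,C/s\le Ce^{-cn}/s .$$
By (\ref{eq: geometric}), $\PP_z(T>Y(z)+s)\le C/s$. So $T$ is finite. Now let $u\in h\mathbb N$. Combine the last bound, applied from time $u$, with Lemma \ref{lemma: rough}, taking $s=u$ in both:
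\begin{equation}\label{eq: block}
\PP_z(\zeta\le u,\ T>3u)\le C/u\qquad\text{for all }z\in\Omega .
\end{equation}

\textbf{Reduction to one long excursion.} It suffices to treat large $t$. Put
$$t_0=h\lceil(1-\delta)t/h\rceil,\qquad u=h\lfloor\delta t/(24h)\rfloor,$$
so that $t_0+12u\le t$. Divide $(t_0,t_0+12u]$ into four blocks of length $3u$. Call a block \emph{missed} if every particle reaches $\partial\Gamma$ in its first third, and yet no success occurs in the block. By (\ref{eq: block}) and the Markov property, all four blocks are missed with probability at most $Cu^{-4}$.

Suppose that $\zeta\le(1-\delta)t$, that $T>t$, and that some block is not missed. Then some particle stays away from $\partial\Gamma$ during the first third of that block. Its excursion starts in $(0,T\wedge t]$ and has $X>u$. By Lemma \ref{lemma: spins}(iv), (\ref{eq: count}) and Lemma \ref{lemma: spins}(iii), the expected number of such excursions is at most
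$$C\Big(u^{-3}+u^{-2}\big(2L/u+\one_{S_{2L/u}}(z)\big)\Big)\big(1+\EE_z[T\wedge t]\big).$$
Since $\EE_z[T\wedge t]\ge1$, the lemma follows. $\square$

\subsection{$\cC$ is petite: proof of Prop.~\ref{prop: petite}} \label{subsect: petite}

\textbf{Steering one particle.} Let $W$ be the arc of $\partial\Gamma$ that bounds a compartment. Fix $\delta_0>0$ so small that a chord joining points of $W$ at arc distance less than $\delta_0$ stays in the compartment and misses $D$. Call such chords \emph{short}. For a particle emitted at $x$, the change of variables $v=(y-x)/u$ shows that the duration $u$ and the endpoint $y$ of a short chord have the density
$$\frac{2\beta(x)^{3/2}}{\sqrt\pi}\,\frac{((y-x)\cdot n_x)\,((x-y)\cdot n_y)}{u^4}\;e^{-\beta(x)|y-x|^2/u^2}.$$
By strict convexity it is positive for $y\neq x$. Extended by zero, it is lower semicontinuous.

Fix $n_0$ large. The joint density of the total duration and the endpoint of $n_0$ consecutive short chords is then positive for all $(x,u,y)\in W\times(0,\infty)\times W$. It is lower semicontinuous by Fatou's lemma. So it is at least some $c>0$ on $W\times[1,h]\times W$. We refer to this lower bound as \emph{steering}.

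For each particle $i$, let $Q_i$ be the set of pairs $(x_i,v_i)$ that lie on a short chord of its compartment and have $L\le|v_i|\le2L$. On $Q_i$ we have $Y_i\le1$, and the flight began less than one time unit ago.

Suppose that the particle is at $\partial\Gamma$ at some time in $[0,h-2]$. Steer it to arrive at $y\in W$ at time $h-u$, where $0<u<1$, and let it be emitted with velocity $v$. The map $(u,y,v)\mapsto(y+uv,v)$ has Jacobian $v\cdot n_y$, which cancels the same factor in (\ref{eq: emission}). So the state of the particle at time $h$ has density at least $c$ on $Q_i$. We call this the \emph{final leg}.

\textbf{Setting the disk.} Let $z\in\cC$. All particles reach $\partial\Gamma$ by time $M$. Particles $2,\dots,k$ then perform their final legs. Particle $1$ first hits the disk twice, both times after time $M$. With these prescriptions the initial excursions are deterministic, and particles $2,\dots,k$ move independently of each other and of particle $1$.

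Fix a closed arc $W_*$ of positive length in the interior of the arc of particle $1$. Fix $a_*\ge2L$ so large that every emission from $W_*$ with $a\in[a_*,a_*+1]$ and $|b|\le2$ reaches the disk without meeting a wall. Such an excursion lasts at most one time unit. By (\ref{eq: w}), the density of $(a,b)$ is bounded below in this range.

Steer particle $1$ to $W_*$ at a time in $[M+1,M+2]$, and emit it in this range with $b_1\in[-2,-1]$. It hits the disk at some time $t_1$ and is back by time $M+3$. All this has probability at least $c$.

Next steer it to $W_*$ at a time that has density at least $c$ on $[M+4,M+9]$, and emit it in the same range with $b_2\in[1,2]$. Let $t_2$ be the time at which it hits the disk. Given the first collision, $(t_2,b_2)$ has density at least $c$ on $[M+5,M+9]\times[1,2]$. No further collision with the disk occurs, so at time $h$
$$\omega=b_2,\qquad\theta=\theta(t_1)+b_1(t_2-t_1)+b_2(h-t_2).$$
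The derivative of $\theta$ in $t_2$ lies in $[-4,-2]$, and $t_2$ ranges over an interval of length $4>\pi$. So $(\theta,\omega)$ has density at least $c$ on $S^1\times[1,2]$.

Particle $1$ is back by time $M+10=h-2$. It then performs its final leg, whose lower bound holds given everything that came before. The proposition follows, with $\nu$ the normalized Lebesgue measure on $Q_1\times\dots\times Q_k\times S^1\times[1,2]$. $\square$

\subsection{Mixing} \label{subsect: mixing}

\begin{lemma}\label{lemma: mixing}
For all $\lambda$, $t\ge1$ and $\delta\in(0,1)$, with constants independent of $\lambda$,
\begin{align}
\|\lambda\cP^t-\mu\|&\le\PP_\lambda(T>t/2)+Ct^{-2},\label{eq: A}\\
\|\lambda\cP^t-\nu\cP^t\|&\le\PP_\lambda(T>(1-\delta)t)+C_\delta\,t^{-3}\,\EE_\lambda T.\label{eq: B}
\end{align}
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{lemma: mixing}.}
We may assume that $t$ is large. Both left sides are non-increasing in $t$, so we bound them at time $nh$, where $n=\lfloor t/h\rfloor$, using (\ref{eq: first}). For $jh\le t/2$ we have $\|\nu\cP^{(n-j)h}-\mu\|\le Ct^{-2}$. For $jh\le(1-\delta)t$, (\ref{eq: increments}) gives $\|\nu\cP^{(n-j)h}-\nu\cP^{nh}\|\le C_\delta\,jt^{-3}$. In each case, the remaining terms of (\ref{eq: first}) contribute at most their total mass. $\square$

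\section{The exact rate of mixing} \label{sect: exact}

In \ref{subsect: slow} we estimate the weight of slow particles in the steady state. In \ref{subsect: proof} we show that they account for the whole leading term, and prove Theorem \ref{thm: main}. The existence of $K$ is proved in \ref{subsect: K}.

\subsection{Slow particles in the steady state} \label{subsect: slow}

Extend the process started from $\mu$ to a stationary process on $\mathbb R$. Let $J(A)$ be the expected number of emissions in $(0,1]$ with $z^-\in A$. This is a finite, nonzero measure. We write $\PP^J$ and $\EE^J$ for the unnormalized law of the process that begins with an emission from a state distributed according to $J$.

By stationarity and the Markov property, the expectation of a sum over all emissions is obtained by integrating the emission time against Lebesgue measure, and the subsequent evolution against $\PP^J$. This is Campbell's formula. For example,
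\begin{equation}\label{eq: campbell}
\sum_i\mu(r_i>t)=\EE^J(F-t)_++\EE^J(F'-t)_+ .
\end{equation}

The spins present at time $0$ eventually die. Letting $u\to\infty$ in Lemma \ref{lemma: spins}(ii) therefore gives $\mu(S_\epsilon)\le C\epsilon$. Parts (iii) and (iv) of that lemma then give
\begin{equation}\label{eq: J}
J(S_\epsilon)\le C\epsilon,\qquad\PP^J(X>u)\le Cu^{-3}.
\end{equation}

Consider the particles that are heading for the disk at time $0$. Let $F^*$ be the longest duration of their next flights from the disk, with $F^*=0$ if there are no such particles. Then $\zeta\le r(\Phi_0)+F^*$.

\begin{definition}
A distribution $\lambda$ is \emph{regular} if $\lambda(S_0)=0$, $\PP_\lambda(F^*>t)=o(t^{-2})$, and, for some $C$,
$$\lambda(t<r\le t')\le C(t^{-2}-t'^{-2})\qquad\text{for all }1\le t<t'\le\infty .$$
\end{definition}

A regular $\lambda$ has $\PP_\lambda(\zeta>t)=O(t^{-2})$. Hence $\EE_\lambda T<\infty$, by Corollary \ref{cor: tail}(i).

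\begin{lemma}\label{lemma: regular}
The measure $\mu$ is regular. So is every distribution whose density is at most $Ce^{-c(|\mathbf v|^2+\omega^2)}$.
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{lemma: regular}.}
Put $\epsilon=L/t$, and note that for small $\epsilon$
\begin{equation}\label{eq: log}
\int_{\mathbb R}\int_0^\epsilon\frac{L}{\sqrt{a^2+b^2}}\,e^{-cb^2}a\,da\,db\le C\epsilon^2\log(1/\epsilon).
\end{equation}

For $\mu$, the bound on $r$ follows from (\ref{eq: campbell}) and (\ref{eq: J}), because $\mu(t<r\le t')$ is at most
$$\sum_i\mu(t<r_i\le t')=\int_t^{t'}\big(\PP^J(F>u)+\PP^J(F'>u)\big)\,du .$$
By Campbell's formula, $\PP_\mu(F^*>t)\le\EE^J[F;F'>t]$. Here $F\le L/\sqrt{a^2+b^2}$. By Lemma \ref{lemma: spins}(iv), (\ref{eq: log}) and (\ref{eq: J}), this expectation is at most
$$C\epsilon^2\log(1/\epsilon)\,\big(\epsilon+J(S_\epsilon)\big)=O(t^{-3}\log t).$$

For the second claim it suffices to consider the product measure with density proportional to $e^{-c(|\mathbf v|^2+\omega^2)}$. The bound on $r$ follows by integrating over the speed of one particle, with its position and direction fixed.

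For a particle heading for the disk, Lebesgue measure is $a\,da\,db\,dy\,du$. Here $y$ is the collision point, $b$ is the spin, and $u\le L/\sqrt{a^2+b^2}$ is the time to the collision. So the event $a\le\epsilon$ has probability at most $C\epsilon^2\log(1/\epsilon)$, and the event $|b|\le\epsilon$ has probability at most $C\epsilon$.

If $F^*>t$, then some particle with $a\le\epsilon$ receives a spin of modulus at most $\epsilon$. That spin is either an initial spin of the disk or of another particle, or it is born later. By independence in the first case and Lemma \ref{lemma: spins}(ii) in the second, this costs a further factor $C\epsilon$. $\square$

\begin{lemma}\label{lemma: one slow}
$\mu(B_t)=\EE^J(F-t)_++\EE^J(F'-t)_++O(t^{-7/3})$.
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{lemma: one slow}.}
By (\ref{eq: campbell}) and inclusion-exclusion, it suffices to bound $\mu(r_i>t,\,r_j>t)$ for $i\ne j$. Let $Y^-$ be the largest $Y_l(z^-)$ among the particles other than the emitted one. If $r_i,r_j>t$, then at the later of the two emissions that started the current excursions we had $Y^->t$. Campbell's formula and the bound $X\le Y^e$ give
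$$\mu(r_i>t,\,r_j>t)\le\EE^J[(X-t)_+;Y^->t]\le Ct^{-1}J(Y^->t).$$
An emission in $(0,1]$ with $Y^->t$ occurs after the first time in $[0,1]$ at which $Y>t$. So (\ref{eq: count}) and (\ref{eq: basic}) give $J(Y^->t)\le C(\mu(Y>t)+t^{-2})$. Finally, for any $s>0$, Campbell's formula and (\ref{eq: J}) give
$$\mu(Y>t)\le\EE^J[X;Y^e>t]\le\EE^J[X;X>s]+s\,\PP^J(Y^e>t)\le C(s^{-2}+st^{-2}).$$
The choice $s=t^{2/3}$ gives $J(Y^->t)\le Ct^{-4/3}$. $\square$

\begin{proposition}\label{prop: K}
As $t\to\infty$, $t^2\,\EE^J(F-t)_+$ converges to some $K_1\in(0,\infty)$, and $t^2\,\EE^J(F'-t)_+$ converges to some $K_2\in[0,\infty)$.
\end{proposition}

We prove Prop.~\ref{prop: K} in subsection \ref{subsect: K}. Together with Lemma \ref{lemma: one slow}, it gives $t^2\mu(B_t)\to K:=K_1+K_2$.

\subsection{The leading term: proof of Theorem \ref{thm: main}} \label{subsect: proof}

\begin{proposition}\label{prop: expansion}
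If $\lambda$ is regular, then
\begin{equation}\label{eq: key}
\int_{\Omega\setminus B_t}\|\cP^t(z,\cdot)-\nu\cP^t\|\,\lambda(dz)=o(t^{-2}).
\end{equation}
Moreover, with an error measured in the norm $\|\cdot\|$,
$$\lambda\cP^t-\mu=\big((\lambda-\mu)\one_{B_t}\big)\cP^t-(\lambda-\mu)(B_t)\,\mu+o(t^{-2}).$$
\end{proposition}

\noindent\textbf{Proof of Prop.~\ref{prop: expansion}.}
Fix $\delta\in(0,1/6)$. By (\ref{eq: B}), the left side of (\ref{eq: key}) is at most
$$\PP_\lambda\big(r(\Phi_0)\le t,\ T>(1-\delta)t\big)+O(t^{-3}).$$
Since $\zeta\le r(\Phi_0)+F^*$, this probability is at most
$$\lambda\big((1-3\delta)t<r\le t\big)+\PP_\lambda(F^*>\delta t)+\PP_\lambda\big(\zeta\le(1-2\delta)t,\ T>(1-\delta)t\big).$$
The first term is at most $C\delta t^{-2}$. The other two are $o(t^{-2})$, by regularity and Corollary \ref{cor: tail}(iii). Letting $\delta\to0$ proves (\ref{eq: key}). It follows that
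\begin{equation}\label{eq: split}
\lambda\cP^t=(\lambda\one_{B_t})\cP^t+\big(1-\lambda(B_t)\big)\,\nu\cP^t+o(t^{-2}).
\end{equation}
Subtract the same identity for $\mu$. Then replace $\nu\cP^t$ by $\mu$, which costs $O(t^{-4})$. $\square$

\medbreak

Existence, uniqueness and absolute continuity were proved in \ref{subsect: regeneration}, and convergence follows from (\ref{eq: A}). It remains to prove (a)--(d).

Let $A_t$ be the set of states in which some particle has been in its current flight for time at least $t$. This can be read off from the state by following each particle backwards. The events $\{\Phi_t\in A_t\}$ and $\{\Phi_0\in B_t\}$ coincide. Hence $\mu(A_t)=\mu(B_t)$, and for every $\lambda$
\begin{equation}\label{eq: lower}
\|\lambda\cP^t-\mu\|\ge\mu(B_t)-\lambda(B_t)\ge\mu(B_t)-\PP_\lambda(\zeta>t).
\end{equation}

\textbf{Proof of (b).} If $\PP_\lambda(\zeta>t)=O(t^{-\gamma})$, apply Corollary \ref{cor: tail}(i) and (\ref{eq: A}).

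Conversely, suppose that $\zeta>t$, so that some initial excursion lasts longer than $t$. If its first flight lasts longer than $t/2$, then $\Phi_{t/4}\in B_{t/4}$. Otherwise the particle is in its last flight at time $t/2$, and $\Phi_{t/2}\in B_{t/2}$. Therefore
$$\PP_\lambda(\zeta>t)\le\mu(B_{t/4})+\mu(B_{t/2})+2\|\lambda\cP^{t/4}-\mu\|,$$
which gives the other implication.

\textbf{Proof of (a).} Taking $\lambda=\mu$ in (\ref{eq: split}) gives
$$\mu-\nu\cP^t=(\mu\one_{B_t})\cP^t-\mu(B_t)\,\nu\cP^t+o(t^{-2}).$$
The main term is a difference of two positive measures of mass $\mu(B_t)$. Hence
$$\|\nu\cP^t-\mu\|\le\mu(B_t)+o(t^{-2}).$$
For $\lambda$ as in (a), parts (i) and (iii) of Corollary \ref{cor: tail} give $\EE_\lambda T<\infty$ and $\PP_\lambda(T>t)=o(t^{-2})$. So $\|\lambda\cP^t-\nu\cP^t\|=o(t^{-2})$ by (\ref{eq: B}). This proves the upper bound, and (\ref{eq: lower}) is the matching lower bound.

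For a point mass, $\zeta\le Y(z)$ is bounded. So the above applies to every $z\notin S_0$. For $z\in S_0$, use (b) and (\ref{eq: lower}).

\textbf{Proof of (c).} Let $f=\one_A-\mu(A)$ and $g=\one_B-\mu(B)$. We have to estimate $\int f\,\cP^tg\,d\mu$. Since $|f|,|g|\le1$, the set $B_t$ contributes at most $\mu(B_t)$ in absolute value. By (\ref{eq: key}), its complement contributes
$$(\nu\cP^t)(g)\int_{\Omega\setminus B_t}f\,d\mu+o(t^{-2}),$$
uniformly in $A$ and $B$. Both factors in the product are $O(t^{-2})$, because $f$ and $g$ have mean zero. So the supremum in (c) is at most $\mu(B_t)+o(t^{-2})$. The choice $A=B_t$, $B=A_t$ gives the value $\mu(B_t)-\mu(B_t)^2$.

\textbf{Proof of (d).} Apply (\ref{eq: B}) and Corollary \ref{cor: tail}(ii) to $\delta_z$ and to $\delta_{z'}$. $\square$

\subsection{The constant $K$: proof of Prop.~\ref{prop: K}} \label{subsect: K}

Let $\ell(y,\varphi)\le L$ be the length of the flight that leaves a boundary point $y$ at angle $\varphi\in(-\frac\pi2,\frac\pi2)$ to the normal. We regard the boundary arcs of different compartments as disjoint.

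Substitute $|v|=s/t$ in (\ref{eq: emission}) and use $\int_0^\ell s^2(\ell/s-1)\,ds=\ell^3/6$. By dominated convergence,
$$K_1=\frac1{3\sqrt\pi}\int J(dz^-)\,\beta(x)^{3/2}\int\ell(x,\varphi)^3\cos\varphi\,d\varphi\in(0,\infty),$$
where $x$ is the emission point. For $K_2$ we need to know that the stationary intensity of flights from the disk has a limit at zero velocity.

\textbf{The intensity of flights from the disk.} Such a flight is determined by two emissions whose particles hit the disk consecutively. We call the first to arrive the \emph{donor} and the second the \emph{carrier}. Let $(a_1,b_1)$ and $(a_2,b_2)$ be their coordinates (\ref{eq: w}), and $x_1,x_2$ their emission points. The flight starts at the collision point $y$ of the carrier. Its normal velocity is $a_2$ and its tangential velocity is $\varsigma b_1$, where $\varsigma=\pm1$ records the parity of the donor's wall reflections. By stationarity, we may count each such flight at the earlier of its two emissions.

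So let an emission take place from $z^-$ at time $0$, and choose its role, donor or carrier. Give the other role to the $n$-th subsequent emission of particle $j$. Prescribe the velocities of these two emissions by $(a_1,b_1)$ and $(a_2,b_2)$, and leave all other velocities random. Let $\chi$ be the indicator of the event that both prescribed flights end on the disk, consecutively and with the donor first. Call the two collision times $t_1$ and $t_2$. Define a measure $m_{a_2,b_1}$ on $\partial D\times\{\pm1\}$ by
\begin{multline*}
m_{a_2,b_1}(\phi)=\int J(dz^-)\sum_{\text{role},\,j,\,n}\int_0^\infty a_1\,da_1\int_{\mathbb R}db_2\\
\times\EE\big[\chi\,w(x_1,a_1,b_1)\,w(x_2,a_2,b_2)\,\phi(y,\varsigma)\big].
\end{multline*}
By (\ref{eq: w}), the stationary intensity of $(y,\varsigma,a_2,b_1)$ is $m_{a,b}(dy,d\varsigma)\,a\,da\,db$. Let $m^U_{a,b}$ be the part of $m_{a,b}$ on which $t_2\le U$.

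\begin{lemma}\label{lemma: m bounds}
Uniformly in $(a,b)$ and $U\ge1$, the mass of $m_{a,b}$ is at most $C$, and the mass of $m_{a,b}-m^U_{a,b}$ is at most $C/U$.
\end{lemma}

\begin{lemma}\label{lemma: m limit}
For each $U$, as $(a,b)\to0$, the measure $m^U_{a,b}$ converges weakly to a measure that is concentrated on $\{\varsigma=1\}$ and gives no mass to the corners.
\end{lemma}

We prove both lemmas below. Together they show that $m_{a,b}$ converges weakly to $m\otimes\delta_1$, where $m$ is a finite measure on $\partial D$ that gives no mass to the corners. Write $(a,b)=s(\cos\varphi,\sin\varphi)$. Rescaling the velocity by $t$ gives
$$t^2\,\EE^J(F'-t)_+=\iint a\,da\,db\int\Big(\frac{\ell(y,\varsigma\varphi)}s-1\Big)_+m_{a/t,\,b/t}(dy,d\varsigma).$$
The inner integral is at most $Cs^{-1}\one_{\{s\le L\}}$. If $y$ is not a corner, then $\ell(\cdot,\varphi)$ is continuous at $y$ for all but finitely many $\varphi$. By Fubini's theorem, for almost every $\varphi$ the function $\ell(\cdot,\varphi)$ is continuous $m$-almost everywhere. Dominated convergence now gives the limit
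$$K_2=\frac16\int m(dy)\int\ell(y,\varphi)^3\cos\varphi\,d\varphi .\qquad\square$$

\noindent\textbf{Proof of Lemma \ref{lemma: m bounds}.}
Suppose first that the emission at time $0$ is the carrier, and fix $(a_2,b_2)$. Then $t_2\le L/|b_2|$ is deterministic, and $\chi=1$ requires the donor's spin to be alive at time $t_2$. By Lemma \ref{lemma: spins}(i) and (\ref{eq: count}),
$$\sum_{j,n}\int\EE[\chi\,w(x_1,a_1,b_1)]\,a_1\,da_1\le C\,\EE\sum_{s\le t_2}(1+t_2-s)^{-2}\le C,$$
where $s$ runs over the emission times. It remains to integrate against $Ce^{-cb_2^2}db_2$. The condition $t_2>U$ restricts this integral to $|b_2|<L/U$.

Suppose now that the emission at time $0$ is the donor, and fix $(a_1,b_1)$. Let $\Lambda$ be the lifetime of its spin when no other velocity is prescribed. For $\chi=1$, the carrier must be emitted before this spin dies. That event is decided before the carrier's velocity is chosen. So (\ref{eq: count}) gives
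$$\sum_{j,n}\int\EE[\chi\,w(x_2,a_2,b_2)]\,db_2\le C\,\EE[1+\Lambda].$$
By Lemma \ref{lemma: spins}(i), the integral of the right side against $w\,a_1\,da_1$ is bounded.

If $t_2>U$, then either $|b_2|<2L/U$, or the carrier is emitted after time $U/2$. The first case gains a factor $C/U$. In the second case, $\EE[1+\Lambda]$ is replaced by $\EE[1+\Lambda;\Lambda\ge U/2]$, whose integral is at most $C/U$ by Lemma \ref{lemma: spins}(i). $\square$

\medbreak

\noindent\textbf{Proof of Lemma \ref{lemma: m limit}.}
Let $\phi$ be continuous. By (\ref{eq: basic}), the $n$-th emission of a particle occurs before time $U$ with probability at most $C_Ue^{-c_Un}$. So the sum over $n$ converges uniformly, and we may fix the role, $j$ and $n$. The weights $w$ have Gaussian bounds. It therefore suffices to prove that the integrand, including the factor $\one_{\{t_2\le U\}}$, converges almost everywhere as $(a_2,b_1)\to0$.

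Give each particle its own sequence of independent vectors, with the law (\ref{eq: emission}) for $\beta=1$. At an emission from $x$, rotate the next vector into the frame of $n_x$ and multiply it by $\beta(x)^{-1/2}$. The resulting velocity depends continuously on $x$.

Define the \emph{background} as the evolution, with these same vectors, in which each particle that has a prescribed emission is removed at its first such emission. The background does not depend on $a_1,b_1,a_2,b_2$. It agrees with the true evolution until a prescribed flight ends. After time $t_1$, the other particles still move as in the background until the next collision with the disk. Apart from ties, $\chi=1$ is thus equivalent to the following three conditions.
\begin{enumerate}
\item Both prescribed flights end on the disk, and $t_1<t_2$.
\item No background particle hits the disk during $[t_1,t_2]$.
\item The donor particle, which leaves the disk at $t_1$ with the spin that the background disk has at that time, does not hit the disk during $(t_1,t_2)$.
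\end{enumerate}
If the two particles are different, the times and places of the prescribed emissions are those of the background. If they are the same, the carrier's emission lies on the path described in condition 3.

Now set $b_1=a_2=0$. The donor's prescribed flight is then radial. The carrier's flight is tangent to $D$, and we stop it at the point of tangency if it gets there. By strict convexity, flights meet $\partial\Gamma$ transversally. So a flight depends continuously on its initial data unless it starts at a corner, meets a corner, or touches $D$ tangentially. From a given point other than a corner, this excludes finitely many directions. The carrier's flight converges to the tangent one as $a_2\downarrow0$, unless the latter starts at or meets a corner. This excludes finitely many points $x_2$.

For the limiting configuration, these exceptions form a null set, for the following reasons.
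\begin{itemize}
\item The emission point at time $0$ and the emission points of the background have absolutely continuous laws. This holds because $\mu$ is absolutely continuous and the dynamics preserves absolute continuity. Also, the background spins are almost surely nonzero.
\item The donor leaves the disk from a point that does not depend on $a_1$, with velocity $(a_1,\omega)$. Here $\omega\ne0$ is piecewise constant in $a_1$, so the direction is piecewise strictly monotone in $a_1$. For almost every $a_1$, this flight avoids the corners and any given finite set of endpoints.
\item The later flights of the donor particle that are not prescribed have directions with densities. So they almost surely avoid the exceptional directions and any given finite set of endpoints.
\end{itemize}

Ties are null as well. In the limiting configuration, the two prescribed flights last $(|x_1|-1)/a_1$ and $\sqrt{|x_2|^2-1}/|b_2|$. So for almost every $a_1$, the time $t_1$ is not a collision time of the background. For almost every $b_2$, the time $t_2$ differs from $t_1$, from $U$ and from the collision times of the background. When the two particles are different, it also differs from the time at which the donor returns to the disk.

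Outside a null set, then, $\chi\one_{\{t_2\le U\}}$ is constant for small $(a_2,b_1)$. If it equals $1$, then $\varsigma=1$, the points $x_1$ and $x_2$ converge, and $y$ converges to a point that is not a corner. Since $w$ is continuous, the lemma follows. $\square$

\begin{remark}
If $\beta$ is constant, then $\mu$ is the Gibbs measure, with uniform positions and density proportional to $e^{-\beta(|\mathbf v|^2+\omega^2)}$. Let $\ell$ be the remaining length of the flight from a uniform position in a uniform direction. Then $\mu(r_i>t)$ is the mean of $1-e^{-\beta\ell^2/t^2}$ over the compartment of particle $i$. So $K$ is $\beta$ times the sum, over the particles, of the mean of $\ell^2$. For the vessel of \cite{Y2}, with outer radius $\rho$, this gives
$$K=\frac{4k\beta}{3\pi(\rho^2-1)}\Big[4\int_1^\rho(\rho^2-p^2)^{3/2}dp+\int_0^1\big(\sqrt{\rho^2-p^2}-\sqrt{1-p^2}\big)^3dp\Big].$$
\end{remark}

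\begin{remark}
Our error bounds are for fixed $k$; we do not prove that they are uniform in the number of particles. For initial states in $S_0$ we determine the order $t^{-2}$ but not the constant.

As in \cite{Y2}, a particle hits the disk at most once per excursion. Some restriction of this kind is needed for Theorem \ref{thm: main}. Suppose that two disks at rest face each other. Particles that bounce along the line of centers then never reach a reservoir, so not every initial distribution is attracted to one absolutely continuous steady state.
\end{remark}

\end{document}
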